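# Zero sets of $\ell^p_A$: exact criteria on the moduli, unions, and the index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Mashreghi and Ross characterized the zero sets of $\ell^p_A$ by the boundedness of a sequence of extremal functions. For every $1<p<\infty$ we decide, by explicit series, when a sequence with prescribed moduli is a zero set for some, for almost every, and for every choice of arguments. In particular, we characterize the moduli of the zeros of $\ell^p_A$ functions for $p>2$. For $1<p<2$ we also show that a union of two zero sets can be a uniqueness set, and that the shift on $\ell^p$ has invariant subspaces of every index.

## 1. Introduction

Let $1<p<\infty$ and $q=p/(p-1)$. The space $\ell^p_A$ consists of the functions $f=\sum_{k\ge0}\hat f(k)z^k$ on the unit disk $\mathbb D$ with $\|f\|_p^p=\sum|\hat f(k)|^p<\infty$. For a sequence $W=(w_n)$ in $\mathbb D\setminus\{0\}$, let $I(W)$ be the space of $f\in\ell^p_A$ that vanish on $W$, counting multiplicities. We call $W$ a *zero set* if $I(W)\ne\{0\}$, and a *uniqueness set* otherwise. A zero set is *exact* if it is the full zero sequence of some $f\in\ell^p_A$.

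### Previous results

The main theorem of Cheng, Mashreghi and Ross [CMR] says that $W$ is a zero set if and only if $\sup_n\|J_n\|_p<\infty$. Here $J_n$ is the function of least norm with $J_n(0)=1$ that vanishes at $w_1,\dots,w_n$. For $p=2$ this is the Blaschke condition. For $p\ne2$ the $J_n$ solve nonlinear systems, and the explicit information has been as follows.

* For $p>2$, Vinogradov [V] showed that non-Blaschke zero sets exist, and that every zero set satisfies $\sum(1-|w_n|)^{1+\varepsilon}<\infty$ for all $\varepsilon>0$.
* For $p<2$, sufficient conditions on the moduli are given in [NS] and [CMR]. Cheng and Dragas [CD] showed that the Blaschke condition is not sufficient.
* Abakumov, Chalendar and Poltoratski [ACP] recently gave a dual form of the criterion of [CMR], and an exact summability test for a family of unions of regular polygons. For $p<2$ they found random Blaschke uniqueness sets and non-exact zero sets.
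* For $p>2$, a union of two zero sets can be a uniqueness set [ACP]. In the same range there are closed shift-invariant subspaces $\mathcal M$ with any prescribed index $\dim(\mathcal M/z\mathcal M)$ (Abakumov and Borichev [AB]).

### New results

Fix any sequence $0<r_1\le r_2\le\dots<1$ with $r_n\to1$. Put
$$\delta_n=1-r_n,\qquad P_n=\frac1{r_1\cdots r_n},\qquad S_n=\sum_{k\le n}\frac1{\delta_k},$$
with $P_0=1$ and $S_0=0$. Let $\zeta_1,\zeta_2,\dots$ be independent and uniformly distributed on the unit circle $\mathbb T$.

**Theorem A.** *Let $p>2$. There is a zero set $(w_n)$ for $\ell^p_A$ with $|w_n|=r_n$ if and only if*
$$\sum_n n^{-p/2}P_n^{\,p}<\infty.\tag{A}$$
*In that case it can be chosen exact, with distinct points.*

**Theorem B.** *Let $p>2$ and $w_n=r_n\zeta_n$. If*
$$\sum_n\delta_n\,P_n^{\,p}\,S_n^{-(p-2)/4}<\infty,\tag{B}$$
*then almost surely $\prod_n\frac{1-z/w_n}{1-\bar w_nz}$ converges in $\ell^p_A$, and $(w_n)$ is an exact zero set. If (B) fails, then $(w_n)$ is almost surely a uniqueness set.*

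**Theorem C.** *Let $1<p<2$. If*
$$\sum_n n^{p/2-1}\delta_n^{\,p-1}<\infty,\tag{C}$$
*then every sequence with $|w_n|=r_n$ is an exact zero set, and its Blaschke product lies in $\ell^p_A$. If (C) fails, then $(r_n\zeta_n)$ is almost surely a uniqueness set.*

Thus the condition $\sup_n\|J_n\|_p<\infty$ of [CMR] holds in precisely the following cases.

| | for some arguments | for almost all arguments | for all arguments |
|---|---|---|---|
| $1<p<2$ | $\sum\delta_n<\infty$ | **(C)** | **(C)** |
| $p>2$ | **(A)** | **(B)** | $\sum\delta_n<\infty$ |

The two Blaschke entries are classical. For $p<2$ we have $\ell^p_A\subset H^2$, while if $B$ is a Blaschke product with positive zeros, then $(1-z)^2B$ has bounded derivative and so lies in $\ell^1_A$. For $p>2$ we have $H^2\subset\ell^p_A$, while zeros on one radius must satisfy the Blaschke condition [SS].

For example, if $p>2$ and $\delta_n=a/n$ for large $n$, then (A) and (B) both mean $a<\frac12-\frac1p$. In general the two conditions differ (Remark 5). If $p<2$ and $\delta_n=n^{-a}$ for large $n$, then (C) means $a>q/2$.

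The last theorem settles the union and index questions in the range not covered by the results of [ACP] and [AB] quoted above.

**Theorem D.** *Let $1<p<2$. There are zero sets $W_1,W_2,\dots$ for $\ell^p_A$ such that:*

1. *$W_i\cup W_k$ is a uniqueness set whenever $i\ne k$;*
2. *for each $1\le n\le\infty$, the closed span of the spaces $I(W_i)$, $i\le n$, is a shift-invariant subspace of index $n$.*

To my knowledge all four theorems are new. They do not give a geometric test for an individual sequence with prescribed arguments.

**Sources of ideas.** Necessity in Theorem A is a Jensen-formula argument like Horowitz's for Bergman spaces [H]. Sufficiency in Theorem C uses a standard estimate for Blaschke products. Random arguments were studied in Bergman spaces by LeBlanc, Bomash, and Nowak–Waniurski (see [LZ]), and in Dirichlet spaces by Bogdan and in [CHKW]. Testing against random power sums and against Blaschke products appears in work on Schäffer's problem [GMP, SZ]. Section 7 uses lacunary products as in [CMR], and finite Fourier transforms on polygons as in [ACP].

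## 2. Preliminaries

Implied constants, and small constants $c>0$, may depend on the exponents and on the sequence $(r_n)$, but not on running indices. We set $\hat f(k)=0$ for $k<0$. For a random sequence $h$ put
$$[h]_s=\Big(\mathbb E\sum_k|h(k)|^s\Big)^{1/s}.$$

If $f\in\ell^p_A$ vanishes at $w\in\mathbb D$, then $f/(z-w)\in\ell^p_A$ [CMR, §3]. Since $0\notin W$, division by powers of $z$ shows that $W$ is a uniqueness set as soon as $f(0)=0$ for all $f\in I(W)$.

**Lemma 1.** *Let $1\le s_0<s<s_1<\infty$. If finitely many random sequences $g_l$ satisfy $[g_l]_{s_i}\le a_l2^{l/s_i}$ for $i=0,1$, then $[\sum_l g_l]_s^s\lesssim\sum_l a_l^s2^l$.*

*Proof.* Write $1/s=(1-\theta)/s_0+\theta/s_1$ and $\lambda=2^{1/s_0-1/s_1}>1$. The hypothesis says
$$\lambda^{-l\theta}\max\big([g_l]_{s_0},\lambda^l[g_l]_{s_1}\big)\le a_l2^{l/s}.$$
By the discrete $J$-method of real interpolation, the norm of $\sum g_l$ in $(L^{s_0},L^{s_1})_{\theta,s}=L^s$ is at most a constant times the $\ell^s$ norm of the left-hand sides [BL, §§3.2, 3.3, 5.2]. ∎

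**Lemma 2.** *Let $W$ be random. Let $h_l$, for $l$ in a set of nonnegative integers, be random elements of $\ell^q$ such that*
$$f(0)=\sum_k\hat f(k)h_l(k)\qquad\text{for all }f\in I(W).$$
*Suppose that $[h_l]_s\lesssim a_l2^{l/s}$ for $s=1$ and for some $s>q$. If $\sum_l a_l^{-p}2^{-l(p-1)}=\infty$, then $W$ is almost surely a uniqueness set.*

*Proof.* Put $Q_l=(a_l2^{l/q})^{-1}$ and $T_m=\sum_{l\le m}Q_l^p$, so that $T_m\to\infty$. The convex combination $g_m=T_m^{-1}\sum_{l\le m}Q_l^ph_l$ also represents $f(0)$ on $I(W)$. By Lemma 1,
$$[g_m]_q^q\lesssim T_m^{-q}\sum_{l\le m}Q_l^{pq-q}=T_m^{1-q}\to0.$$
Hence a subsequence of $(g_m)$ tends to $0$ in $\ell^q$ almost surely. On that event $f(0)=0$ for all $f\in I(W)$. ∎

Let $b_r(z)=(r-z)/(1-rz)$. For a finite Blaschke product $U$, the numbers $|\hat U(k)|^2$ form a probability distribution. Its characteristic function is
$$\chi_U(t)=\sum_k|\hat U(k)|^2e^{ikt}=\int_0^{2\pi}U(e^{i(\theta+t)})\overline{U(e^{i\theta})}\,\frac{d\theta}{2\pi}.$$
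If $U(z)=\prod_{l\le n}C_l(\bar\zeta_lz)$ with fixed finite Blaschke products $C_l$, then independence gives
$$\mathbb E\chi_U=\prod_{l\le n}\chi_{C_l}.\tag{1}$$

For $b_r$ the distribution has mass $r^2$ at $0$ and mass $(1-r^2)^2r^{2k-2}$ at each $k\ge1$. Its mean is $1$, and its variance is $2r^2/(1-r^2)\le1/(1-r)$. Summing the geometric series gives
$$1-|\chi_{b_r}(t)|^2=\frac{4r^2(1-r^2)(1-\cos t)}{(1-r^2)^2+2r^2(1-\cos t)}.$$
Consequently
$$|\chi_{b_{r_n}}(t)|\le e^{-ct^2/\delta_n}\qquad(|t|\le\delta_n).\tag{2}$$
We shall also use
$$P_n^p-P_{n-1}^p\asymp\delta_nP_n^p,\qquad n\delta_n\le\log P_n,\qquad S_n\le n/\delta_n.\tag{3}$$

## 3. Necessity in Theorems A and B

**Theorem A.** Take $f\in I(W)$ with $f(0)=1$. Jensen's formula and the concavity of the logarithm give
$$\rho^nP_n\le\Big(\sum_k|\hat f(k)|^2\rho^{2k}\Big)^{1/2}\qquad(0<\rho<1).$$
Let $\alpha=\frac12-\frac1p>0$, and let $x_i$ be the $\ell^p$ norm of the block of coefficients with $2^i\le k+1<2^{i+1}$. The $\ell^2$ norm of this block is at most $2^{i\alpha}x_i$. Taking $n=2^j$ and $\rho=e^{-1/n}$, we get
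$$2^{-j\alpha}P_{2^j}\lesssim\sum_{i\ge0}2^{(i-j)\alpha}e^{-2^{i-j}}x_i.$$
The kernel is summable over $i-j\in\mathbb Z$. Young's inequality therefore gives $\sum_j2^{j(1-p/2)}P_{2^j}^p<\infty$. Since $P_n$ increases, (A) follows. ∎

**Theorem B.** Suppose that (B) fails. Put $B_n(z)=\prod_{k\le n}b_{r_k}(\bar\zeta_kz)$. Each $f\in I(W)$ can be written as $f=B_ng$ with $g\in\ell^p_A$, and then
$$\sum_k\hat f(k)\overline{\hat B_n(k)}=g(0)=P_nf(0).\tag{4}$$
The first equality holds for polynomials $g$ because $|B_n|=1$ on $\mathbb T$. It extends to all $g$ by continuity, because $B_n\in\ell^1_A$.

By (1), $\mathbb E|\hat B_n(k)|^2$ is the distribution of a sum of independent variables. That sum has mean $n$ and variance at most $S_n$. If $S_n\le4^l$, the Cauchy–Schwarz inequality with weight $1+4^{-l}(k-n)^2$ gives $[\hat B_n]_1\lesssim2^{l/2}$. Also $[\hat B_n]_2=1$.

Let $n_l=\max\{n\ge0:S_n\le4^l\}$ and $h_l=\overline{\hat B_{n_l}}/P_{n_l}$. Then $[h_l]_s\lesssim a_l2^{l/s}$ for $s=1,2$, where $a_l=2^{-l/2}/P_{n_l}$. By (3),
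$$\sum_{n_{l-1}<n\le n_l}\delta_nP_n^pS_n^{-(p-2)/4}\lesssim2^{l(1-p/2)}P_{n_l}^p=a_l^{-p}2^{-l(p-1)}.$$
The sum over $l$ diverges. Since $q<2$, Lemma 2 and (4) finish the proof. ∎

## 4. A convergence theorem for random products

For Theorem A we shall rotate the zeros in groups. Split the positive integers into consecutive finite intervals $K_1,K_2,\dots$, called *clusters*. Put
$$d_i=|K_i|,\qquad\mu_i=\sum_{n\in K_i}\delta_n,\qquad C_i=\prod_{n\in K_i}b_{r_n},\qquad\Pi_i=P_{\max K_i},$$
$$U_i(z)=\prod_{l\le i}C_l(\bar\zeta_lz),\qquad F_i=\Pi_iU_i,$$
with $\Pi_0=U_0=F_0=1$. Note that $F_i(0)=1$.

**Proposition 3.** *Let $p>2$ and $\mu_i\le1$ for all $i$. Suppose that $1\le\tau_1\le\tau_2\le\dots\to\infty$ and*
$$\int_{-\mu_i}^{\mu_i}\prod_{l<i}|\chi_{C_l}(t)|\,dt\lesssim\frac1{\tau_i},\tag{H1}$$
$$\mu_i^2\Big(\log^2\frac e{\mu_i}+\Big(\sum_{l<i}d_l^2\Big)^{1/2}\Big)\lesssim\frac1{\tau_i},\tag{H2}$$
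$$\sum_i(\Pi_i^p-\Pi_{i-1}^p)\,\tau_i^{1-p/2}<\infty.\tag{H3}$$
*Then almost surely $F_i$ converges in $\ell^p_A$. The zeros of the limit are exactly the points $r_n\zeta_i$, for $n\in K_i$ and $i\ge1$.*

We first estimate a single cluster.

**Lemma 4.** *Let $C=\sum c_kz^k$ be one of the $C_i$, with $\mu=\mu_i\le1$. Partition $\{1,2,\dots\}$ into intervals $H$ of $L=\lceil1/\mu\rceil$ integers. Then*
$$\|C-c_0\|_{L^1(\mathbb T)}\lesssim\mu\log(e/\mu),\qquad\sum_H\max_{k\in H}|c_k|^2\lesssim\mu^2.$$

*Proof.* We have $1-b_r=(1-r)(1+z)/(1-rz)$. Let $V_n$ be the product of the factors of $C$ that precede $b_{r_n}$. Telescoping over the cluster gives
$$1-C=(1+z)\sum_n\frac{\delta_nV_n}{1-r_nz}.\tag{5}$$
Since $|1-z|\le2|1-r_nz|$, we get $|1-C|\le\min(2,4\mu/|1-z|)$ on $\mathbb T$. Together with $0\le1-c_0\le\mu$, this proves the first estimate.

Next,
$$\Big\|\frac{1-z}{1-r_nz}-1\Big\|_2^2\le\delta_n\le\mu,\qquad\|V_n-1\|_2^2=2-2V_n(0)\le2\mu.$$
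As $|V_n|=1$ on $\mathbb T$, (5) gives $\|(1-z)(1-C)-\mu(1+z)\|_2\le5\mu^{3/2}$. Hence
$$\sum_{k\ge1}|c_{k+1}-c_k|^2\le25\mu^3.$$
Also $\sum_{k\ge1}|c_k|^2=1-c_0^2\le2\mu$. The second estimate follows by summing over $H$ the inequality
$$\max_{k\in H}|c_k|^2\le\frac2L\sum_{k\in H}|c_k|^2+2L\sum_{k\in H}|c_{k+1}-c_k|^2.\qquad∎$$

*Proof of Proposition 3.*

**Step 1: the coefficients of $U_{i-1}$ are spread out.** Let $M_i$ be the supremum of $\sum_{k\in H}|\hat U_{i-1}(k)|^2$ over all intervals $H$ of $\lceil1/\mu_i\rceil$ integers. The quantity
$$\frac1\mu\int_{-\mu}^{\mu}\Big(1-\frac{|t|}\mu\Big)e^{ikt}\,dt=\Big(\frac{\sin(k\mu/2)}{k\mu/2}\Big)^2$$
is nonnegative, and is at least $1/2$ for $|k|\le1/\mu$. This yields Esseen's inequality
$$M_i\le\frac2{\mu_i}\int_{-\mu_i}^{\mu_i}|\chi_{U_{i-1}}(t)|\,dt.$$

Now $\chi_{U_{i-1}}(t)$ is the mean over $\mathbb T$ of $\prod_{l<i}u_l$, where $u_l(z)=C_l(\bar\zeta_le^{it}z)\overline{C_l(\bar\zeta_lz)}$. Each $u_l$ is unimodular, and
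$$\|u_l-1\|_{L^1(\mathbb T)}\le|t|\,\|C_l'\|_{L^1(\mathbb T)}=d_l|t|.$$
So changing $\zeta_l$ alone changes $\chi_{U_{i-1}}(t)$ by at most $2d_l|t|$. The bounded differences inequality [M] then gives, for each finite $s\ge1$,
$$\|\chi_{U_{i-1}}(t)-\mathbb E\chi_{U_{i-1}}(t)\|_{L^s(\mathbb P)}\lesssim|t|\Big(\sum_{l<i}d_l^2\Big)^{1/2}.$$
By (1), (H1), (H2) and Minkowski's inequality,
$$\|M_i\|_{L^s(\mathbb P)}\lesssim\frac1{\mu_i\tau_i}.\tag{6}$$

**Step 2: martingale differences.** Let $\Delta_i(k)$ be the $k$th coefficient of
$$F_i-F_{i-1}=\Pi_iU_{i-1}(z)\big(C_i(\bar\zeta_iz)-C_i(0)\big).$$
Given $\zeta_1,\dots,\zeta_{i-1}$, it has mean zero and variance
$$v_i(k)=\Pi_i^2\sum_{j\ge1}|\hat C_i(j)|^2|\hat U_{i-1}(k-j)|^2.$$
Since $U_{i-1}$ is inner,
$$\sum_kv_i(k)=\sum_k|\Delta_i(k)|^2=\Pi_i^2-\Pi_{i-1}^2\asymp\mu_i\Pi_i^2.\tag{7}$$
The second estimate of Lemma 4 gives $\sup_kv_i(k)\lesssim\Pi_i^2\mu_i^2M_i$. By (6) and (7),
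$$\Big\|\sup_kv_i(k)\Big\|_{L^s(\mathbb P)}\lesssim\frac{\Pi_i^2-\Pi_{i-1}^2}{\tau_i}.\tag{8}$$
The first estimate of Lemma 4 and (H2) give
$$|\Delta_i(k)|^2\lesssim\Pi_i^2/\tau_i.\tag{9}$$

**Step 3: summation.** Fix $m$. For $l\ge0$, let $g_l=\sum\Delta_i$ and $V_l=\sum v_i$, both sums running over the $i\le m$ with $2^l\le\tau_i<2^{l+1}$. Put
$$A_l=\max\big(\{1\}\cup\{\Pi_i:\tau_i<2^{l+1}\}\big).$$
By (7), $[g_l]_2\le A_l$ and $\sum_kV_l(k)\le A_l^2$. By (8), $\|\sup_kV_l(k)\|_{L^{p-1}(\mathbb P)}\lesssim A_l^22^{-l}$.

Apply the Burkholder–Rosenthal inequality [Bu] with exponent $2p$ for each $k$, and sum over $k$. With $i$ in the same range as before, (7) and (9) give
$$[g_l]_{2p}^{2p}\lesssim\mathbb E\sum_kV_l(k)^p+\mathbb E\sum_{i,k}|\Delta_i(k)|^{2p}\lesssim A_l^2\,(A_l^22^{-l})^{p-1}.$$
Thus $[g_l]_s\lesssim A_l2^{-l/2}2^{l/s}$ for $s=2$ and $s=2p$. By Lemma 1,
$$\mathbb E\|F_m-1\|_p^p\lesssim\sum_lA_l^p2^{l(1-p/2)}\lesssim1+\sum_i(\Pi_i^p-\Pi_{i-1}^p)\tau_i^{1-p/2}.$$
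For the last step, write $A_l^p$ as a telescoping sum and interchange the summations.

By (H3) this bound is finite and independent of $m$. So each martingale $(\hat F_m(k))_m$ converges almost surely, and Doob's inequality gives $\mathbb E\sum_k\sup_m|\hat F_m(k)|^p<\infty$. By dominated convergence, $F_m$ converges in $\ell^p_A$ almost surely, and hence locally uniformly. The limit equals $1$ at the origin, and Hurwitz's theorem identifies its zeros. ∎

## 5. Sufficiency in Theorems A and B

Each of (A) and (B) implies
$$n\delta_n\lesssim\log(en).\tag{10}$$
Under (A) we have $P_n\lesssim n^{1/2}$, and (3) applies. Under (B), telescoping gives $P_n^p-1\lesssim S_n^{(p-2)/4}$. By (3), $n\delta_n\lesssim1+\log(n/\delta_n)$. This gives (10) when $\delta_n\ge1/n$, and otherwise (10) is trivial.

### Theorem B

Take $K_n=\{n\}$ and $\tau_n=S_n^{1/2}$. Then (H3) is (B), by (3).

If $|t|\le\delta_n$, then (2) applies to every earlier factor, and $t^2/\delta_n\le1$. So the integrand in (H1) is at most $e^{-ct^2S_{n-1}}\lesssim e^{-ct^2S_n}$. This proves (H1).

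Finally, (3) and (10) give
$$\tau_n\delta_n^2\big(\log^2(e/\delta_n)+\sqrt n\big)\lesssim n\delta_n^{3/2}\log^2(e/\delta_n)\lesssim n\delta_n^{5/4}\lesssim1.$$
This is (H2), so Proposition 3 applies. ∎

### Theorem A

By (10) there is an $n_0$ such that $\lceil n\delta_n\rceil\delta_n\le1$ for all $n\ge n_0$. Define the clusters successively. A cluster starting at $n<n_0$ is a singleton. **A cluster starting at $n\ge n_0$ has $\lceil n\delta_n\rceil$ elements.** Put $\tau_i=\max K_i$.

Since $n^{1-p/2}\asymp\sum_{m\ge n}m^{-p/2}$, the sum in (H3) is at most
$$\sum_n(P_n^p-P_{n-1}^p)n^{1-p/2}\lesssim\sum_mm^{-p/2}P_m^p<\infty.$$

It suffices to check (H1) and (H2) for a cluster $K_i$ that starts at a large index $n$. We have $\tau_i\le2n$. By (10), $\mu_i\lesssim n^{-1}\log^2n$ and $\sum_{l<i}d_l^2\lesssim n\log n$. This gives (H2).

If $n\delta_n\le1$, then $\mu_i\le1/n$ and (H1) is trivial. So assume $n\delta_n>1$, which gives $\mu_i\le2n\delta_n^2$. We shall prove
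$$\prod_{l<i}|\chi_{C_l}(t)|\le e^{-c\sqrt{nt}}\qquad(1/n\le t\le\mu_i).\tag{11}$$
The product is even in $t$ and bounded by $1$, so (11) implies (H1).

Call a cluster contained in $[n/2,n)$ *regular* if its largest $\delta_k$ is at most twice its smallest. Since $1/n<\delta_k<1$ for $k\le n$, at most $\log_2n$ such clusters are irregular. Every cluster before $K_i$ has $O(\log n)$ elements. Hence, for large $n$, the regular clusters contain at least $n/4$ indices in total.

Fix a regular cluster, with product $C$ and size $d$, and let $\delta$ be its largest $\delta_k$. Then
$$\delta_n\le\delta\lesssim n^{-1}\log n,\qquad n\delta/2\le d\le2n\delta.$$
Write $C(e^{i\theta})=e^{i\Phi(\theta)}$. For $\delta\le\theta\le\pi$, summing over the cluster,
$$\Phi'(\theta)=\sum_k\frac{1-r_k^2}{|1-r_ke^{i\theta}|^2}\asymp\frac{d\delta}{\theta^2}\asymp\frac{n\delta^2}{\theta^2}.$$

Let $t$ be as in (11), and put $x=\delta\sqrt{nt}$. Then $x\ge\delta$. Also $t\le\sqrt2\,x$, because $t\le2n\delta^2$. Since $t\le1$, we have $x\to0$ uniformly as $n\to\infty$. Therefore $\psi(\theta)=\Phi(\theta+t)-\Phi(\theta)$ satisfies
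$$c_1\frac{x^2}{\theta^2}\le\psi(\theta)\le c_2\frac{x^2}{\theta^2}\qquad(x\le\theta\le2),$$
with constants $0<c_1\le1\le c_2$.

On $[\sqrt{c_2}\,x,2\sqrt{c_2}\,x]$ we have $c_1/(4c_2)\le\psi\le1$. On $[1,2]$ we have $0\le\psi\le c_1/(8c_2)$ for large $n$. Restricting $\theta$ and $\theta'$ to these two intervals gives
$$1-|\chi_C(t)|^2=\iint\big(1-\cos(\psi(\theta)-\psi(\theta'))\big)\frac{d\theta\,d\theta'}{4\pi^2}\gtrsim x\ge\frac d{2n}\sqrt{nt}.$$
Multiplying over the regular clusters, whose sizes add up to at least $n/4$, proves (11).

Proposition 3 now gives $f\in\ell^p_A$ with $f(0)=1$ whose zeros have exactly the moduli $r_n$. To make the zeros distinct, move them one at a time along their circles. Moving $w$ to $w'$ replaces $f$ by $f+(w-w')f/(z-w)$. So the $n$th move can be made to change $f$ by less than $2^{-n-1}$ in norm. The limit is nonzero, and Hurwitz's theorem identifies its zeros. ∎

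**Remark 5.** Condition (A) is strictly weaker than (B). Let $N_j=2^{2^j}$. For large $j$, take $r_n$ constant on $(N_{j-1},N_j]$, in such a way that $P_{N_j}\asymp N_j^{1/2-1/p}/j$. On this block $\delta_n\asymp N_j^{-1}\log N_j$. Splitting the block where $n\delta_n=1$ shows that it contributes $O(j^{-p})$ to (A). By (3), it contributes at least $cj^{-p}(\log N_j)^{(p-2)/4}$ to (B), and this tends to infinity. So independent arguments cannot prove Theorem A.

## 6. Proof of Theorem C

For $j\ge0$, let $E_j=\{n:2^{-j-1}<\delta_n\le2^{-j}\}$ and $\nu_j=|E_j|$. Put $N_j=\nu_0+\dots+\nu_j$ and $N_{-1}=0$. The series in (C) is comparable to
$$\sum_j2^{-j(p-1)}\big(N_j^{p/2}-N_{j-1}^{p/2}\big)\asymp\sum_j2^{-j(p-1)}N_j^{p/2}.$$
Since $N_j^{p/2}-N_{j-1}^{p/2}\le\nu_j^{p/2}\le N_j^{p/2}$, condition (C) is equivalent to
$$\sum_j\nu_j^{p/2}2^{-j(p-1)}<\infty.\tag{12}$$

Assume (12), and let $|w_n|=r_n$. As $p-1<p/2<1$, we have $\sum\nu_j2^{-j}<\infty$. So the Blaschke product $B$ with zeros $w_n$ exists, and
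$$1-|B(z)|^2\le\sum_n\frac{(1-r_n^2)(1-|z|^2)}{|1-\bar w_nz|^2}.$$
Averaging over $|z|=\rho$ gives
$$\sum_k|\hat B(k)|^2(1-\rho^{2k})\le\sum_n\min(1-r_n^2,\,1-\rho^2).$$
With $\rho=\exp(-2^{-i})$ we obtain $\sum_{k\ge2^i}|\hat B(k)|^2\lesssim\sum_j\nu_j2^{-\max(i,j)}$. Hölder's inequality on dyadic blocks and the subadditivity of $x^{p/2}$ now give
$$\sum_{k\ge1}|\hat B(k)|^p\lesssim\sum_j\nu_j^{p/2}\sum_{i\ge0}2^{i(1-p/2)}2^{-p\max(i,j)/2}\lesssim\sum_j\nu_j^{p/2}2^{-j(p-1)}.$$
Thus $B\in\ell^p_A$.

Now suppose that (12) fails, and let $w_n=r_n\zeta_n$. When $\nu_j>0$, put
$$h_j(0)=0,\qquad h_j(k)=-\frac1{\nu_j}\sum_{n\in E_j}w_n^k\quad(k\ge1).$$
Averaging the equations $f(w_n)=0$ over $E_j$ shows that $h_j$ represents $f(0)$ on $I(W)$. For each finite $s\ge1$, Khinchin's inequality gives
$$\|h_j(k)\|_{L^s(\mathbb P)}\lesssim\nu_j^{-1/2}\exp(-k2^{-j-1}).$$
Hence $[h_j]_s\lesssim\nu_j^{-1/2}2^{j/s}$, and Lemma 2 applies with $a_j=\nu_j^{-1/2}$. ∎

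## 7. Proof of Theorem D

In this section $1<p<2$, and constants depend only on $p$.

### 7.1. A capacity that is far from subadditive

On a finite abelian group of order $N$, expand functions in characters as $g=\sum_\gamma\hat g(\gamma)\gamma$, and put $\|g\|=\|\hat g\|_{\ell^p}$. For a nonempty subset $E$ define
$$\operatorname{cap}E=\min\{\|g\|:g=1\text{ on }E\}.$$
Hölder's inequality and the choice $g=1$ give $N^{-1/q}\le\operatorname{cap}E\le1$.

Write $\check\phi(\gamma)=\sum_x\phi(x)\gamma(x)$. By duality,
$$\frac1{\operatorname{cap}E}=\min\Big\{\|\check\phi\|_{\ell^q}:\ \operatorname{supp}\phi\subset E,\ \sum_x\phi(x)=1\Big\}.\tag{13}$$
Taking tensor products in the definition and in (13) shows that $\operatorname{cap}(E\times E')=\operatorname{cap}E\cdot\operatorname{cap}E'$.

**Lemma 6.** *For every large integer $D$ there are $N\le e^{D^2}$ and disjoint nonempty sets $A,A'\subset\mathbb Z_N$ with*
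$$\operatorname{cap}(A\cup A')\ge2D^6\max(\operatorname{cap}A,\operatorname{cap}A').$$

*Proof.* Let $a,b\in(D,2D]$ be integers, and consider the cross $X=\{x=0\}\cup\{y=0\}$ in $\mathbb Z_a\times\mathbb Z_b$. The function $u=1_{\{x=0\}}+1_{\{y=0\}}$ takes the values $1$ and $2$ on $X$, and
$$\|u\|^p\le a^{1-p}+b^{1-p}+(2/D)^p.\tag{14}$$

Suppose that $g=1$ on $X$. Put $f=1-g$ and $t=\hat f(0,0)$. Since $f$ vanishes on $X$, every row and every column of the matrix $\hat f$ sums to zero. By Hölder's inequality, a vector $(v_0,\dots,v_{a-1})$ with sum zero satisfies $\sum|v_j|^p\ge(1+a^{1-p})|v_0|^p$. Applying this in each variable in turn gives
$$\|f\|^p\ge(1+\Gamma)|t|^p,\qquad\Gamma=a^{1-p}+b^{1-p}+(ab)^{1-p}.$$
Hence
$$\|g\|^p\ge|1-t|^p+\Gamma|t|^p\ge\Gamma(1+\Gamma^{q-1})^{1-p},$$
where the last step is Hölder's inequality applied to $1\le|1-t|+|t|$. Since $\Gamma=O(D^{1-p})$ and $\Gamma^{q-1}=O(1/D)$, we conclude that
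$$(\operatorname{cap}X)^p\ge\Gamma-O(D^{-p}).$$
Because $p<2$, the term $(ab)^{1-p}\asymp D^{2-2p}$ dominates $D^{-p}$. Comparing with (14), for large $D$ we obtain
$$\operatorname{cap}X\ge(1+cD^{1-p})\|u\|.\tag{15}$$

By the prime number theorem we can choose $2n$ distinct primes in $(D,2D]$, with $n\asymp D/\log D$. Arrange them in pairs. Let $E$ be the product of the $n$ resulting crosses, and let $v$ be the tensor product of the $n$ functions $u$. The ambient group is cyclic, of order $N\le(2D)^D\le e^{D^2}$. By (15),
$$\operatorname{cap}E\ge\exp\big(cD^{2-p}/\log D\big)\|v\|.\tag{16}$$

On the other hand, $E$ is the disjoint union of the $n+1$ sets $\{v=2^l\}$, $0\le l\le n$. Each has capacity at most $\|v\|$, as the function $2^{-l}v$ shows. Merge these sets in pairs, in $\lceil\log_2(n+1)\rceil$ rounds. If the lemma failed, each round would multiply the largest capacity by at most $2D^6$. Then $\operatorname{cap}E\le\exp(O(\log^2D))\|v\|$, which contradicts (16) for large $D$. ∎

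### 7.2. Transfer to the disk

Identify the dual of $\ell^p_A$ with $\ell^q$. Let $\varepsilon_w$ denote evaluation at $w$.

**Lemma 7.** *There are $\kappa>0$ and $D_0$ such that, for each integer $D\ge D_0$, there exist $N_D\le e^{D^2}$, $\beta_D\in[1/N_D,1]$ and finite sets $Z_D,Z_D'\subset\mathbb D\setminus\{0\}$ with the following properties.*

(a) *There are polynomials $G_D,G_D'$ of degree at most $N_D$, vanishing at $0$, such that $G_D=1$ on $Z_D$, $G_D'=1$ on $Z_D'$, and*
$$\|G_D\|_p^p,\ \|G_D'\|_p^p\le D^{-6}\beta_D.$$

(b) *We can write $\varepsilon_0=T_D+T_D'+R_D$, where $T_D$ and $T_D'$ are linear combinations of evaluations on $Z_D$ and on $Z_D'$ respectively, and*
$$\|T_D\|,\ \|T_D'\|\le2N_D^2,\qquad\|R_D\|<e^{-\kappa\beta_D}.$$

*Proof.* We omit the subscript $D$. Take $N,A,A'$ from Lemma 6, and put $\beta=\operatorname{cap}(A\cup A')^p\in[1/N,1]$. Let $\rho=2^{-1/N}$ and $z_x=\rho e^{2\pi ix/N}$. Set $Z=\{z_x:x\in A\}$ and $Z'=\{z_x:x\in A'\}$.

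If $g$ attains $\operatorname{cap}A$, put $G(z)=\sum_{k=1}^N\hat g(k)(z/\rho)^k$, reading the index of $\hat g$ modulo $N$. Then $G(z_x)=g(x)$ and $\|G\|_p\le2\operatorname{cap}A\le D^{-6}\beta^{1/p}$. Define $G'$ in the same way. This proves (a).

Let $\phi$ attain (13) for $A\cup A'$. The functional $\Psi=\sum_x\phi(x)\varepsilon_{z_x}$ has coefficients $\rho^k\check\phi(k)$. The coefficient at $k=0$ is $1$, and
$$\sum_{k\ge1}|\rho^k\check\phi(k)|^q\le2\beta^{-q/p}.$$
Put $\eta=4^{1-p}$, so that $\eta^{q-1}=1/4$, and let $R=\varepsilon_0-\eta\beta\Psi$. Then
$$\|R\|^q\le(1-\eta\beta)^q+2\eta^q\beta\le1-\eta\beta/2.$$
So we may take $\kappa=\eta/(2q)$. Split $\eta\beta\Psi=T+T'$ according to whether $x\in A$ or $x\in A'$. Fourier inversion gives $|\phi(x)|\le\beta^{-1/p}$, and $\|\varepsilon_{z_x}\|\le(1-\rho)^{-1}\le2N$. The bounds on $T$ and $T'$ follow. ∎

### 7.3. The iteration

For an integer $M\ge1$, write $f(z)=\sum_{l=0}^{M-1}z^lf_l(z^M)$. For functionals $L=(L_l)$ and $T$ define
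$$(L\otimes_MT)(f)=\sum_{l=0}^{M-1}L_l\,T(f_l).$$
Hölder's inequality gives $\|L\otimes_MT\|\le\|L\|\|T\|$. The functional $L\otimes_M\varepsilon_0$ is a truncation of $L$, so it tends to $L$ in norm as $M\to\infty$. By Lemma 7(b), for given $L$ and $D$ and all large $M$,
$$L=L\otimes_MT_D+L\otimes_MT_D'+L^+,\qquad\|L^+\|\le e^{-\kappa\beta_D}\|L\|.\tag{17}$$

Suppose that $f$ vanishes at all $M$th roots of some $w\ne0$. Then the polynomial $\sum_{l<M}f_l(w)z^l$ has $M$ roots, so every $f_l(w)$ is zero. Hence $L\otimes_MT_D$ annihilates every $f$ that vanishes on $\{z:z^M\in Z_D\}$. The same holds for $T_D'$ and $Z_D'$.

We carry out countably many *rows* of steps. Row $i\ge1$ uses the parameters $D=D_0+i,\ D_0+i+1,\dots$ in this order, each for
$$m_D=\lceil D^3/\beta_D\rceil\le2D^3/\beta_D$$
consecutive steps. Enumerate the steps of all rows as $j=1,2,\dots$, respecting the order within each row. Let $D_j$ be the parameter of step $j$.

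Each row keeps a current functional $L$, initially $\varepsilon_0$. At step $j$, choose
$$M_j>\sum_{j'<j}N_{D_{j'}}M_{j'}\tag{18}$$
so large that (17) holds for $D_j$ and the current functional of the row in question. Then replace that functional by $L^+$. Finally put
$$Y_i=\bigcup_{j\text{ in row }i}\{z:z^{M_j}\in Z_{D_j}\},\qquad Y_i'=\bigcup_{j\text{ in row }i}\{z:z^{M_j}\in Z'_{D_j}\},$$
$$W_i=Y_i'\cup\bigcup_{k\ne i}Y_k.$$

**Each $W_i$ is a zero set.** Let $H_j=G'_{D_j}$ for the steps in row $i$, and $H_j=G_{D_j}$ for all other steps. By Lemma 7(a),
$$\sum_j\|H_j\|_p^p\le\sum_{k\ge1}\ \sum_{D\ge D_0+k}2D^{-3}<\infty.$$
By (18), no two terms in the expansion of $\prod_{j\le m}(1-H_j(z^{M_j}))$ have the same degree. So the $p$th power of its norm is $\prod_{j\le m}(1+\|H_j\|_p^p)$, and each further factor only appends new coefficients. The products therefore converge in $\ell^p_A$ to some $F_i\in I(W_i)$ with $F_i(0)=1$.

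**Separating functionals.** Fix a row $i$. After its steps with parameter $D$, the current functional has norm at most $e^{-\kappa D^3}$. Consider the terms $L\otimes_MT_{D+1}$ produced by the steps with parameter $D+1$. The sum of their norms is at most
$$e^{-\kappa D^3}\,m_{D+1}\cdot2N_{D+1}^2\le4(D+1)^3e^{3(D+1)^2-\kappa D^3}.$$
This is summable in $D$, and the same bound holds for the primed terms. Telescoping (17) along the row gives
$$\varepsilon_0=\Lambda_i+\Lambda_i',$$
where $\Lambda_i$ and $\Lambda_i'$ are bounded functionals that annihilate $I(Y_i)$ and $I(Y_i')$ respectively. Since $Y_i'\subset W_i$, and $Y_i\subset W_k$ for $k\ne i$, we obtain
$$\Lambda_i(f)=f(0)\ \text{ on }I(W_i),\qquad\Lambda_i(f)=0\ \text{ on }I(W_k)\quad(k\ne i).\tag{19}$$

**Conclusion.** If $i\ne k$ and $f$ vanishes on $W_i\cup W_k$, then (19) gives $f(0)=0$. So $W_i\cup W_k$ is a uniqueness set.

Let $\mathcal M$ be the closed span of the spaces $I(W_i)$, $i\le n$. By (19), every $\Lambda_i$ annihilates $z\mathcal M$. Also $\Lambda_i(F_k)$ equals $1$ if $i=k$ and $0$ otherwise. Hence the index of $\mathcal M$ is at least $n$.

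Now let $n$ be finite. Since $I(W_i)=\mathbb CF_i+zI(W_i)$, the closed subspace $\operatorname{span}(F_1,\dots,F_n)+z\mathcal M$ contains each $I(W_i)$ with $i\le n$. It therefore equals $\mathcal M$, and the index is exactly $n$. ∎
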